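\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\Dom{\mathcal D}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\sym{{}^{b}\!\sigma}
\def\tn#1{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}

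\begin{document}

\title[Trace expansions without ray conditions]
{Resolvent trace expansions for cone pseudodifferential operators without ray conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arbitrary closed extension of an elliptic cone pseudodifferential operator and a sector free of large eigenvalues. We prove that the resolvent traces have complete asymptotic expansions in the sector if and only if the resolvent grows at most polynomially there. No ray condition is imposed on the principal symbol, the model operator, or the domain. Earlier general results required minimal growth and, for pseudodifferential operators, a weighted Sobolev space as domain.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to determine which closed extensions of an elliptic cone pseudodifferential operator have complete resolvent trace expansions in a given sector. The answer is a condition on the growth of the resolvent. It is necessary as well as sufficient, and it is strictly weaker than the ray conditions used so far, even for differential operators.

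Trace asymptotics on conic manifolds go back to Cheeger \cite{Ch} and Br\"uning and Seeley \cite{BS}, and were extended to selfadjoint operators of any order by Lesch \cite{Le}. Gil \cite{Gi} and Loya \cite{Lo} treated parameter-elliptic differential operators on weighted Sobolev spaces; see Hintz \cite{Hi} for a semiclassical approach. Resolvents of other closed extensions were constructed by Schrohe and Seiler \cite{SS} and by Gil, Krainer, and Mendoza \cite{GKM1}.

Two results are closest to ours. Gil and Loya \cite{GL} expand $\Tr B(A-\lambda)^{-N}$ for a \emph{pseudodifferential} operator $A\in x^{-\mu}\Psi_b^\mu(M)$ whose domain is a weighted Sobolev space. They assume that the principal symbol has no eigenvalues in the sector and that the model operator $A_\wedge-\lambda$ on the infinite cone is invertible. Gil, Krainer, and Mendoza \cite{GKM2,GKM3} allow \emph{any domain}, for differential operators $A$ and bundle endomorphisms $B$. They assume the same symbol condition, and that the sector is one of minimal growth for $A_\wedge$ on an associated domain. Their coefficients are rational functions of $\log\lambda$ and of imaginary powers of $\lambda$. In both settings the hypotheses imply $\|(A-\lambda)^{-1}\|=O(|\lambda|^{-1})$.

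Here we take any $b$-elliptic $A\in x^{-\mu}\Psi_b^m(M)$, where $\mu,m>0$ are unrelated, and any closed extension $A_\Dom$, with resolvent $R(\lambda)$. Let $\Lambda$ be an open sector whose closed subsectors contain only finitely many points of the spectrum. Our main result, Theorem~\ref{main}, says that the following statements are equivalent.
\begin{enumerate}[(a)]
\item $\|R(\lambda)\|$ is polynomially bounded at infinity in every closed subsector.
\item The principal symbol has no eigenvalues in $\Lambda$, and $\|R(\lambda)\|$ is polynomially bounded along a \emph{single sequence} tending to infinity in a closed subsector.
\item All traces $\Tr BR(\lambda)^N$, with $B$ a cone pseudodifferential operator and $(B,N)$ subject to the natural trace class conditions, have complete asymptotic expansions.
\end{enumerate}
Minimal growth on a closed sector extends to a slightly larger open one, so (a) holds in the settings of both \cite{GL} and \cite{GKM3}. It also holds for every selfadjoint extension, off the real axis. Example~\ref{ex} shows that the resolvent may grow like any power $|\lambda|^k$, $k\in\N_0$. For the minimal domain, the expansion of $\Tr R(\lambda)^N$ keeps exactly the form found in \cite{GL}, although $A_\wedge-\lambda$ may have a kernel and a cokernel. Under the symbol condition we can also allow infinitely many eigenvalues in the sector (Theorem~\ref{dichotomy}). We do not compute the coefficients, and do not address the finer information on them that \cite{GKM2,GKM3} provide for differential operators.

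Without the model operator condition there is no leading term from which to start a parametrix construction for $A_\Dom-\lambda$. We construct instead the inverse of a bordered operator, that is, we solve a Grushin problem \cite{SZ}. A related reduction, for injective model operators, is used in \cite{GKM1}. We obtain
\[
\Tr BR(\lambda)^N=I(\lambda)+\frac1{(N-1)!}\,\partial_\lambda^{N-1}\frac{g(\lambda)}{d(\lambda)},
\]
where $I$, $g$, and $d$ \emph{always} have expansions in powers and logarithms, and the zeros of $d$ are the large eigenvalues. The ray conditions control the first term in the expansion of $d$. We only need some term to be nonzero. This parallels the passage from Birkhoff regular to Stone regular boundary conditions for ordinary differential operators \cite{Be}. To expand $I$ we adapt Higson's commutator method \cite{Hig} to the $b$-calculus, so the parameter-dependent calculi of \cite{GL,GS,Lo} are not needed.

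Section~\ref{s:prelim} describes the closed extensions, and Section~\ref{s:calc} introduces the operator families that we work with. The determinant $d$ is constructed in Section~\ref{s:res} and the expansions are derived in Section~\ref{s:asym}. In Section~\ref{s:growth} we prove the converse statements and the main theorem, and give examples.

\section{$b$-operators, asymptotics, and closed extensions}\label{s:prelim}

Let $M$ be a compact $n$-manifold with boundary $Y$. Let $x$ be a boundary defining function which is the first coordinate of a collar $[0,1)\times Y$, and let $\omega\in C_c^\infty([0,1))$ equal $1$ near $0$. Operators act on sections of a Hermitian bundle, which we omit from the notation. We take the bundle and the $b$-density to be of product type on the collar; other choices give equivalent norms. We write $L^2$, $H^s$, and $\Psi^\nu$ for $L_b^2(M)$, $H_b^s(M)$, and the small calculus $\Psi^\nu_b(M)$ of classical $b$-operators. The space of smooth sections vanishing to infinite order at $Y$ is $\dot C^\infty$.

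A number $\rho\in\C$ is an \emph{indicial root} of $A\in x^{-\mu}\Psi^m$ if the operator $v\mapsto x^{\mu-\rho}A(\omega x^\rho v)|_{x=0}$ on $C^\infty(Y)$ is not invertible. A \emph{singular function} is a finite sum of terms $\omega x^\rho(\log x)^jv(y)$ with $v$ smooth on $Y$. We use the following standard facts; see \cite[Chapter 5]{Me} and \cite{Sch}.

\begin{enumerate}[(P1)]
\item The calculus is closed under products, adjoints, and conjugation by $x^\rho$. Conjugation is holomorphic in $\rho$ and preserves the principal symbol $\sym$. Elements of $\Psi^\nu$ preserve $C^\infty(M)$ and map $x^\gamma H^{s+\nu}$ to $x^\gamma H^s$. For $\eps>0$, the embedding $x^\eps H^s\hookrightarrow L^2$ is compact if $s>0$ and trace class if $s>n$.
\item Let $P\in\Psi^m$ be elliptic. Each vertical strip of finite width contains finitely many roots. If $u\in x^\gamma H^{s'}$ and $Pu\in x^\gamma H^s$, then $u\in x^\gamma H^{s+m}$. If no root has real part $\gamma$, then $P:x^\gamma H^{s+m}\to x^\gamma H^s$ is Fredholm, and the dilation invariant normal operator $P_\wedge$ is an isomorphism of the corresponding spaces on the cylinder $Y^\wedge=(0,\infty)\times Y$. The inverses of $P_\wedge$ for two weights are consistent if no root lies between them.
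\item Let $\gamma<\gamma'$, with no root of real part $\gamma'$. If $u\in x^\gamma L^2$ and $Pu\in x^{\gamma'}L^2$, then modulo $x^{\gamma'}H^m$ the section $u$ lies in a fixed finite-dimensional space of singular functions. Their exponents have real part at most $\gamma'$ and are of the form $\rho+k$, where $k\in\N_0$ and $\rho$ is a root with $\gamma<\Re\rho<\gamma'$.
\end{enumerate}

\subsection*{Closed extensions}
From now on $\mu,m>0$, and $A\in x^{-\mu}\Psi^m$ is elliptic. We consider $A$ as an unbounded operator in $L^2$; any other space $x^\gamma L^2$ reduces to this one by conjugation. Let $\Dom_{\min}$ be the closure of $C_c^\infty(M\setminus Y)$ in the graph norm, and let $\Dom_{\max}=\{u\in L^2: Au\in L^2\}$. For differential operators, the next lemma is known from \cite{Le,GM}.

\begin{lemma}\label{domains}
For small $\eps>0$ we have $\Dom_{\max}\hookrightarrow x^\eps H^m$ and $\Dom_{\min}=\Dom_{\max}\cap x^{\mu-\eps}H^m$. Moreover, $\dim\Dom_{\max}/\Dom_{\min}<\infty$.
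\end{lemma}
\begin{proof}
The embedding follows from (P3) and the closed graph theorem, and it holds for the formal adjoint $A^\star$ too. For small $\eps$ no root has real part in $[\mu-\eps,\mu)$, and the Fredholm estimate at the weight $\mu-\eps$ gives $\Dom_{\min}\subset x^{\mu-\eps}H^m$. Conversely, let $u\in\Dom_{\max}\cap x^{\mu-\eps}H^m$, and approximate $u$ in $x^{\mu-\eps}H^m$ by test sections $u_j$. Then $Au_j\to Au$ in $x^{-\eps}L^2$. Hence $\langle Au,v\rangle=\langle u,A^\star v\rangle$ for all $v\in\Dom_{\max}(A^\star)\subset x^\eps L^2$, which means that $u\in\Dom_{\min}$. The last claim follows from (P3).
\end{proof}

We fix a space $\Dom$ with $\Dom_{\min}\subset\Dom\subset\Dom_{\max}$ and assume that $A_\Dom$ has nonempty resolvent set, since otherwise there is nothing to study. The resolvent $R(\lambda)=(A_\Dom-\lambda)^{-1}$ is then compact, and the spectrum is discrete.

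\begin{definition}
Let $B\in x^{-\beta}\Psi^{m'}$, with $\beta,m'\in\R$, and let $N\in\N$. The pair $(B,N)$ is \emph{admissible} if $Nm>n+m'$ and $\dom(A_\Dom^N)\subset x^{\beta'}L^2$ for some $\beta'>\beta$.
\end{definition}

Since $x^{N\mu}H^\infty\subset\dom(A_\Dom^N)$, we must have $\beta'\le N\mu$. Elliptic regularity then gives $\dom(A_\Dom^N)\subset x^{\beta'}H^{Nm}$, so $BR(\lambda)^N$ is trace class. The condition on $\beta$ always holds if $\beta\le0$, and it holds for all $\beta<\mu$ if $\Dom=\Dom_{\min}$.

\begin{remark}
No bound on $\beta$ is stated in \cite{GL}, but one is needed. For the Dirichlet Laplacian on an interval and $\lambda<0$, the kernel of $R(\lambda)^N$ is comparable to $x^2$ on the diagonal, so the trace diverges for $B=x^{-3}$.
\end{remark}

\begin{lemma}\label{adm}
Let $Nm>n+m'$. Then $(B,N)$ is admissible if and only if, for some $\beta'>\beta$, one of the following holds:
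\begin{enumerate}[\rm(i)]
\item $\beta'<\mu$ and $\Dom\subset x^{\beta'}L^2$;
\item $\mu\le\beta'\le N\mu$, $\Dom=\Dom_{\min}$, and no root has real part in $[\mu,\beta']$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sufficiency is clear in case (i), and follows by iterating (P3) in case (ii). Conversely, let $\gamma\le\beta'$ and $\gamma<\mu$. The space $\Dom\cap x^\gamma L^2$ contains $\Dom_{\min}$, so it is closed in $\Dom$. It also contains the core $\dom(A_\Dom^N)$, so it equals $\Dom$. This gives (i) if $\beta'<\mu$, and $\Dom=\Dom_{\min}$ if $\beta'\ge\mu$. Suppose $\rho$ is a root with $\mu\le\Re\rho\le\beta'$. Asymptotic summation of a formal solution with leading exponent $\rho$ gives $u\in\Dom_{\min}\setminus x^{\beta'}L^2$ with $Au\in\dot C^\infty$. This is impossible, because such a $u$ lies in $\dom(A_\Dom^N)$.
\end{proof}

\subsection*{A normalization}
Take $\eps<\mu$ as in the proof of Lemma~\ref{domains}. Let $A'$ be the realization of $A$ in $x^{-\eps}L^2$ with domain $\Dom'=\Dom+x^{\mu-\eps}H^m$. We have $\Dom'\subset L^2$ and $\Dom'\cap\Dom_{\max}=\Dom$. Thus $A_\Dom-\lambda$ is bijective if $A'-\lambda$ is. The converse also holds, because $A'-\lambda$ is Fredholm, its kernel lies in $\Dom$, and $L^2$ is dense in $x^{-\eps}L^2$. The resolvent $R'$ of $A'$ maps into $L^2$ and extends $R$. By the resolvent identity at a fixed point, $1+\|R(\lambda)\|$ and $1+\|R'(\lambda)\|$ are comparable up to a factor $C(1+|\lambda|)$.

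After conjugation by $x^\eps$, the alternatives of Lemma~\ref{adm} hold for $A'$ with the same $\beta'$. The trace class operators $BR^N$ and $BR'^N$ are intertwined by a dense embedding. Their Riesz projections therefore have equal ranks, and their traces agree by Lidskii's theorem. Consequently, in Sections~\ref{s:res} and \ref{s:asym} we may assume that
\begin{equation}\label{normal}
\begin{gathered}
P:=Ax^\mu\in\Psi^m\text{ has no root on the imaginary axis},\\
\Dom=x^\mu(H^m\oplus\cE),\qquad P\cE\subset L^2 .
\end{gathered}
\end{equation}
Here $\cE$ is a finite-dimensional space of singular functions with exponents $-\mu<\Re\rho\le0$. If the original domain is $\Dom_{\min}$, then $\cE=0$.

\section{Parameter-dependent operator families}\label{s:calc}

Let $\Lambda=\{\lambda\ne0:\phi_-<\arg\lambda<\phi_+\}$, where $\phi_+-\phi_-\le2\pi$, and fix a branch of $\log\lambda$ on $\Lambda$. A \emph{closed subsector} $\Lambda'$ is given by a compact subinterval of $(\phi_-,\phi_+)$. Our families are holomorphic on an open set that contains all large $\lambda$ in each $\Lambda'$. All estimates are uniform as $\lambda\to\infty$ in each $\Lambda'$. Put
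\[
\tau=\lambda^{1/\mu},\qquad h=|\tau|^{-1},\qquad X=x/h,\qquad z=\lambda x^\mu=(\tau x)^\mu,
\]
and let $\|u\|_{s,a}=\|(1+X)^au\|_{H^s}$; similar norms are used in \cite{Hi}. A family $S(\lambda)$ has \emph{type} $(\nu,b)$ if
\[
\|Su\|_{s,a}\le C_{s,a}\|u\|_{s+\nu,a+b}\quad\text{for all }s,a\in\R.
\]
For $a\ge0$ the norm $\|u\|_{s,a}$ is uniformly equivalent to $\|u\|_{s,0}+\|X^au\|_{s,0}$. Hence elements of $\Psi^\nu$ have type $(\nu,0)$, by (P1) and duality.

Let $V=\omega x\partial_x$, and define
\[
\delta S=-\mu\lambda\partial_\lambda S+[V,S],\qquad \delta_k=\delta(\delta-1)\cdots(\delta-k+1).
\]
For a family of sections we put $\delta u=-\mu\lambda\partial_\lambda u+Vu$. Since $\delta$ is a derivation, Vandermonde's identity gives
\begin{equation}\label{leibniz}
\delta_k(SS')=\sum_{j=0}^k\binom kj(\delta_jS)(\delta_{k-j}S').
\end{equation}

\begin{definition}
The space $\cA^{\nu,b}$ consists of the families $S$ such that $h^{-k}\delta_kS$ has type $(\nu,b+k)$ for every $k\in\N_0$. We put $\cA=\bigcup\cA^{\nu,b}$ and $\cG=\bigcap\cA^{\nu,b}$. The space $\cV$ consists of the families of sections $u$ such that, for some $b$, we have $\|\delta_ku\|_{s,-b-k}=O(h^k)$ for all $s$ and $k$.
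\end{definition}

We use the same definition for maps from or to $\C^p$. On $\C^p$ we let $V=0$, and every norm $\|\cdot\|_{s,a}$ is the Euclidean one. Such a map, if it is in $\cA$, is automatically in $\cG$. We write $\cO$ for the scalar functions with $\delta_kf=O(h^k)$ for all $k$. In the variable $w=1/\tau$ we have $\delta_k=w^k\partial_w^k$. Thus $\cO$ consists of the holomorphic functions with an expansion $\sum_{k\ge0}c_k\tau^{-k}$.

\begin{lemma}\label{algebra}
\begin{enumerate}[\rm(1)]
\item $\cA^{\nu,b}\cA^{\nu',b'}\subset\cA^{\nu+\nu',b+b'}$, and $\cG$ is an ideal in $\cA$. These spaces are preserved by $\lambda\partial_\lambda$.
\item $\Psi^\nu\subset\cA^{\nu,0}$, and $(\tau x)^\kappa\in\cA^{0,\Re\kappa}$ if $\Re\kappa\ge0$.
\item $(\tau x)^\rho\log^j(\tau x)\,w\in\cV$ if $\Re\rho>0$ and $w\in C^\infty(M)$. Also $\cA\cV\subset\cV$, and families in $\cA$ with values in $\C^p$ map $\cV$ to $\cO^p$.
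\end{enumerate}
\end{lemma}
\begin{proof}
The statements on products follow from \eqref{leibniz}, and the one on $\lambda\partial_\lambda$ from Cauchy's estimates. Near the front face of the $b$-double space, $[V,\cdot\,]$ acts on kernels as $x\partial_x$ at fixed $x'/x$. So $\delta_kC\in x^k\Psi^\nu=h^kX^k\Psi^\nu$ for $C\in\Psi^\nu$, and likewise $\delta_kw\in x^kC^\infty(M)$. Finally, $\delta(\tau x)=(\omega-1)\tau x$. Thus $\delta_k$, $k\ge1$, applied to a function of $\tau x$ is supported where $x\ge c>0$, and there $h(1+X)\ge c$.
\end{proof}

If $\eps>0$ and $S$ has order less than $-n$ on the whole Sobolev scale, then $x^\eps S$ is trace class on every $H^s$, with the same trace. In particular, $\Tr[V,x^\eps S]=0$ when the order is less than $-n-1$.

\begin{lemma}\label{tracelemma}
Let $\eps>0$ and $S\in\cA^{\nu,b}$, where $\nu<-n-1$. If $b+\eps+k<0$, then $\delta_k\Tr\big((\tau x)^\eps S\big)=O(h^k)$. In particular, $\Tr\big((\tau x)^\eps G\big)\in\cO$ for $G\in\cG$.
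\end{lemma}
\begin{proof}
By the preceding remark, $\delta_k$ commutes with the trace. By \eqref{leibniz}, the family $h^{-k}\delta_k((\tau x)^\eps S)$ is bounded from $L^2$ to $X^\eps(1+X)^{b+k}H^{-\nu}$. Decompose dyadically in $X$. The piece $X\approx2^j$ of the embedding of this space in $L^2$ has trace norm $O(2^{j\eps}(1+2^j)^{b+k})$. These bounds are summable over $j\in\mathbb Z$.
\end{proof}

\section{Resolvents and reduction to a determinant}\label{s:res}

In this section and the next we assume \eqref{normal} and the \emph{symbol condition}
\begin{equation}\label{symbol}
\sym(P)(\xi)\text{ has no eigenvalue in }\Lambda\text{ for }\xi\in{}^bT^*M\setminus0.
\end{equation}
Put $L=P-z=(A-\lambda)x^\mu$ on $M$, and $L_\wedge=P_\wedge-z$ on $Y^\wedge$. We use the norms $\|\cdot\|_{s,a}$ on both spaces, together with
\[
\tn{u}_{s,a}=\|u\|_{s+m,a}+\|u\|_{s,a+\mu},\qquad
\|u\|_{*}=\|X^\eta(1+X)^{-\eta}u\|_{s,a},
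\]
where $\eta=\min(1,\mu)$.

\begin{lemma}\label{apriori}
If $\|Lu\|_{s,a}<\infty$ and $\|u\|_{s',a}<\infty$ for some $s'$, then $\tn{u}_{s,a}<\infty$ and
\[
\tn{u}_{s,a}\le C\big(\|Lu\|_{s,a}+\|u\|_*\big).
\]
The same holds for $L_\wedge$ and for the formal adjoints.
\end{lemma}
\begin{proof}
Let $\chi(\xi)$ vanish near $0$ and equal $1$ for large $\xi$. By ellipticity and \eqref{symbol}, the symbol $\chi(\xi)(\sym(P)(\xi)-z)^{-1}$ is bounded in $S^{-m}$, with all its $b$-derivatives, uniformly in $\lambda$. Quantize it in coordinates $(\log x,y)$, with the base variable on the right and the kernel supported near the $b$-diagonal. This gives a family $G$ of type $(-m,0)$. Composing $G$ with $z$ on the right just multiplies the symbol by $z$. So the symbol calculus for $GP$ shows that $GL-1$ has type $(-1,0)$. Iterating this, and using $zu=Pu-Lu$, we get the regularity statement and
\[
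\tn{u}_{s,a}\le C(\|Lu\|_{s,a}+\|u\|_{s,a}).
\]

It remains to estimate $v=\omega_hu$, where $\omega_h=\omega(X)$. Since $P$ is Fredholm,
\[
\|v\|_{H^s}\le C(\|Pv\|_{H^{s-m}}+\|xv\|_{H^s}).
\]
On $Y^\wedge$ the last term is absent, and on $M$ it is at most $C\|u\|_*$ because $x\le X$. Now
\[
Pv=\omega_hLu+\omega_hzu+(1-\omega_h)P\omega_hu-\omega_hP(1-\omega_h)u .
\]
The last three terms are bounded in $H^{s-m}$ by $C\|u\|_*$. For the middle one of these we use $X^\eta PX^{-\eta}=x^\eta Px^{-\eta}\in\Psi^m$. The adjoints satisfy the same hypotheses on the conjugate sector.
\end{proof}

\subsection*{A bordered operator}
On $Y^\wedge$, for fixed $\lambda$, the norm $\|\cdot\|_*$ is compact relative to $\tn{\cdot}_{s,a}$. By Lemma~\ref{apriori}, $L_\wedge(\lambda)$ is Fredholm between the spaces defined by $\tn{\cdot}_{s,a}$ and $\|\cdot\|_{s,a}$. Iterating the lemma shows that the kernels of $L_\wedge$ and $L_\wedge^\star$ have all norms $\|\cdot\|_{s,a}$ finite. They are therefore independent of $s$ and $a$.

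Call a section on $Y^\wedge$ \emph{Gaussian} if it is a finite sum of terms $x^\rho e^{-(\log x)^2}v(y)$, with $\rho\in\C$ and $v$ smooth. Gaussian sections are dense in $L^2$, and the class is invariant under $x\mapsto\tau x$ for complex $\tau$. Given Gaussian sections $\varphi_1,\dots,\varphi_p$, and $\psi_1,\dots,\psi_q$ of the dual bundle, put
\[
K_\wedge(\lambda)c=\sum_jc_j\varphi_j(\tau x,y),\qquad
T_\wedge(\lambda)u=\Big(\int_{Y^\wedge}\psi_j(\tau x,y)\cdot u\Big)_{j=1}^q .
\]
Fix $\lambda_0\in\Lambda$. By density we can choose these sections so that $K_\wedge(\lambda_0)$ is an isomorphism onto a complement of the range of $L_\wedge(\lambda_0)$, and $T_\wedge(\lambda_0)$ is bijective on its kernel. Set $K=\omega K_\wedge$, $T=T_\wedge\omega$, and
\[
\cL_\wedge=\begin{pmatrix}L_\wedge&K_\wedge\\T_\wedge&0\end{pmatrix},\qquad
\cL=\begin{pmatrix}L&K\\T&0\end{pmatrix}:H^{s+m}\oplus\C^p\to H^s\oplus\C^q .
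\]
The holomorphic Fredholm family $\cL_\wedge$ is invertible at $\lambda_0$, hence outside a discrete set. Dilations in $x$ conjugate $\cL_\wedge(\lambda)$ to $\cL_\wedge(r\lambda)$, $r>0$. So this discrete set is a union of rays, and it must be empty. Thus \emph{$\cL_\wedge$ is invertible on all of $\Lambda$}. Note also that $K,T\in\cA$: for $k\ge1$ the kernels of $\delta_kK$ and $\delta_kT$ are supported in $x\ge c$, where they are $O(h^\infty)$.

\begin{proposition}\label{grushin}
The operator $\cL(\lambda)$ is invertible for large $\lambda$ in each closed subsector, and
\[
\cL^{-1}=\begin{pmatrix}Q&Q_+\\Q_-&Q_{-+}\end{pmatrix},\qquad
Q\in\cA^{-m,0}\cap\cA^{0,-\mu},\quad Q_\pm,Q_{-+}\in\cA .
\]
In particular, $LQ\equiv QL\equiv1$ modulo $\cG$.
\end{proposition}
\begin{proof}
We claim that, for all $s$ and $a$,
\begin{equation}\label{uniform}
\tn{u}_{s,a}+|c|\le C\big(\|Lu+Kc\|_{s,a}+|Tu|\big).
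\end{equation}
Otherwise there are $\lambda_j\to\infty$, with $\lambda_j/|\lambda_j|\to\theta\in\Lambda$, and pairs $(u_j,c_j)$ for which the left side is $1$ and the right side tends to $0$. Let $v_j(x,y)=(\omega u_j)(h_jx,y)$. After passing to a subsequence, $c_j\to c$, and $v_j\to v$ weakly in the space on $Y^\wedge$ defined by $\tn{\cdot}_{s,a}$ with $h=1$. Then $v_j\to v$ in the norm $\|\cdot\|_*$.

Let $f$ be a test section on $Y^\wedge$, and let $f_j(x,y)=f(x/h_j,y)$. We have $(1-\omega)P^\star f_j=O(h_j^\infty)$, and the rescaling of $\omega P^\star f_j$ converges to $P_\wedge^\star f$ in every norm $\|\cdot\|_{s',a'}$. Pairing with $f_j$ therefore gives $\cL_\wedge(\theta)(v,c)=0$, so $(v,c)=0$. Since $\|(1-\omega)u_j\|_{s,a}=O(h_j^\mu)$, it follows that $\|u_j\|_*\to0$. Also $\|Lu_j\|_{s,a}\to0$. This contradicts Lemma~\ref{apriori} and proves \eqref{uniform}.

The argument used only Lemma~\ref{apriori} and the injectivity of $\cL_\wedge$, so it applies to $\cL^\star$ as well. For fixed $\lambda$, the same lemma shows that $\cL$ is Fredholm, with kernel and cokernel independent of $s$. Hence $\cL$ is invertible for large $\lambda$. Finally,
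\[
\|(\delta_kL)u\|_{s,a}\le Ch^k\tn{u}_{s,a+k},\qquad
\delta_k\cL^{-1}=-\cL^{-1}\sum_{j=1}^k\binom kj(\delta_j\cL)(\delta_{k-j}\cL^{-1}).
\]
The remaining estimates follow from \eqref{uniform} by induction on $k$.
\end{proof}

The next lemma is needed only for case (ii) of Lemma~\ref{adm}.

\begin{lemma}\label{shift}
Suppose that $P$ has no root with real part in $[0,\gamma]$. Then $Q^{(\gamma)}=x^{-\gamma}Qx^\gamma$ belongs to $\cA^{-m,0}\cap\cA^{0,-\mu}$ and inverts $x^{-\gamma}Px^\gamma-z$ modulo $\cG$. Moreover, $(\tau x)^{-\gamma}Q_+\in\cA$.
\end{lemma}
\begin{proof}
Conjugating $\cL$ by $\operatorname{diag}((\tau x)^\gamma,1)$ gives a bordered operator for $x^{-\gamma}Px^\gamma$, again with Gaussian sections. By (P2), the equation $P_\wedge u=zu$ can be iterated to show that the kernel of $L_\wedge$ does not change when the weight at $x=0$ goes from $0$ to $\gamma$. The same holds for $L_\wedge^\star$ between the weights $-\gamma$ and $0$. So the conjugated model is invertible, and Proposition~\ref{grushin} applies to it. By uniqueness, the inverse it provides is the conjugate of $\cL^{-1}$.
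\end{proof}

\subsection*{The determinant}
For $e\in\cE$ and $c\in\C^q$ define
\[
F(e,c)=Q_-Le-Q_{-+}c\in\C^p,\qquad U(e,c)=e-QLe+Q_+c\in H^m\oplus\cE .
\]
The identities $\cL\cL^{-1}=1$ and $\cL^{-1}\cL=1$ give $LU=KF$. They also give, for $u=v+e\in H^m\oplus\cE$,
\[
u=QLu+U(e,Tv),\qquad F(e,Tv)=Q_-Lu .
\]
Now $U$ is injective because $TQ_+=1$, and $Q_-$ is surjective because $Q_-K=1$. It follows that $L:H^m\oplus\cE\to L^2$ is invertible exactly when $F$ is, and then
\begin{equation}\label{resolvent}
R(\lambda)=x^\mu\big(Q+UF^{-1}Q_-\big).
\end{equation}
Since the spectrum is discrete, $F$ is a square matrix once we fix a basis of $\cE$. Put $d=\det F$, with $d=1$ if $p=0$. Let $\cR$ be the algebra generated by $\cO$, $\log\tau$, and the powers $\tau^{-\rho}$, where $\rho$ runs over the exponents occurring in $\cE$.

\begin{proposition}\label{det}
The entries of $F$ lie in $\cR$, and so does $d$. A large $\lambda$ in a closed subsector is an eigenvalue of $A_\Dom$ if and only if $d(\lambda)=0$. At the other large $\lambda$ we have, for some $l$,
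\begin{equation}\label{compare}
\|R(\lambda)\|\le|\lambda|^l(1+|d(\lambda)|^{-1}),\qquad
|d(\lambda)|^{-1}\le|\lambda|^l(1+\|R(\lambda)\|)^p .
\end{equation}
If $(B,N)$ is admissible, the entries of $Q_-Bx^\mu U$ lie in $\tau^{\beta-\mu}\cR$.
\end{proposition}
\begin{proof}
Let $e\in\cE$. Differentiating $x^{-\rho}Px^\rho$ in $\rho$, we see that $Pe$ is a finite sum of terms $x^\rho(\log x)^jw$ with $w\in C^\infty(M)$. Expand each $w$ at $x=0$. Because $Pe\in L^2$, the terms whose exponents have real part at most $0$ cancel. Now substitute $x=\tau^{-1}(\tau x)$. Lemma~\ref{algebra}(3) shows that $Pe$ and $ze$ lie in the $\cR$-span $\cR\cV$ of $\cV$. Hence $F$ has entries in $\cR$, and the first inequality follows from \eqref{resolvent}.

For the second, let $c\in\C^p$ and write $L^{-1}Kc=v+e$. Then $F^{-1}c=(e,Tv)$. Thus $\|F^{-1}\|$ is bounded by a constant times the norm of $R(\lambda):L^2\to\Dom$, and $|d|^{-1}\le\|F^{-1}\|^p$.

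Finally, $Bx^\mu=\tau^{\beta-\mu}(Bx^\beta)(\tau x)^{\mu-\beta}$, so it suffices to see that the columns of $(\tau x)^{\mu-\beta}U$ lie in $\cR\cV$. In case (i) of Lemma~\ref{adm} this holds because $\mu-\beta>0$ and $\Re\rho+\mu-\beta>0$ for all exponents of $\cE$. In case (ii) we have $\cE=0$ and $U=Q_+$, and we apply Lemma~\ref{shift} with $\gamma=\beta'-\mu$.
\end{proof}

\section{Asymptotic expansions}\label{s:asym}

For an admissible pair $(B,N)$ consider the three sets
\[
\Big\{\frac{n+m'-k}{m}:k\in\N_0\Big\},\qquad
\Big\{\frac{\beta-k}{\mu}:k\in\N_0\Big\},\qquad
\{-k:k\in\N_0\}.
\]
Let $\iota(\rho)\le3$ be the number of these sets that contain $\rho$. By a \emph{standard expansion} we mean one of the form
\begin{equation}\label{standard}
\sum_{\rho}\ \sum_{0\le j<\iota(\rho)}c_{\rho,j}\,\lambda^{\rho-N}(\log\lambda)^j .
\end{equation}
For $m=\mu$ this is the form of the expansion in \cite[Section 5]{GL}, including the restrictions given there on the logarithmic terms.

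\begin{proposition}\label{Iexp}
The function $I(\lambda)=\frac1{(N-1)!}\Tr\big(Bx^\mu\partial_\lambda^{N-1}Q\big)$ has a standard expansion.
\end{proposition}
\begin{proof}
We will find, for each of the three sets, a polynomial in $\lambda\partial_\lambda$ that improves $I$ in one respect. The product of the three makes $I$ small.

{\sc Step 1:} \emph{Reduction to products.}
Let $\beta'$ be as in Lemma~\ref{adm}, and put
\[
\alpha=\max(0,\beta'-\mu),\qquad \eps=\mu+\alpha-\beta>0,\qquad\kappa=N\mu-\beta .
\]
A \emph{word} of length $l$ is a product
\[
W=C_0Q_1C_1\cdots Q_lC_l,\qquad C_j\in x^{\kappa_j}\Psi^{\nu_j},
\]
where $\Re\kappa_j\ge0$, $\Re\kappa_0=\eps$, and $\sum\kappa_j=\kappa$. Each $Q_j$ is required to lie in $\cA^{-m,0}\cap\cA^{0,-\mu}$ and to invert $P_j-z$ modulo $\cG$, for some $P_j\in\Psi^m$. The \emph{order} of $W$ is $\sum\nu_j-lm$. Let $\cW_l^\nu$ be the span of the words of order $\nu$ and length at least $l$, and let $\cN=\tau^{-\kappa}(\tau x)^\eps\cG$. Since $x^{\kappa_j}=\tau^{-\kappa_j}(\tau x)^{\kappa_j}$, inserting a factor from $\cG$ in a word gives an element of $\cN$. By Lemma~\ref{tracelemma}, $\Tr\cN\subset\tau^{-\kappa}\cO$, and the latter space is preserved by $\lambda\partial_\lambda$.

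Let primes denote derivatives in $\lambda$. Differentiating $\cL^{-1}$ gives
\[
\lambda Q'-QzQ=-\lambda QK'Q_--\lambda Q_+T'Q\in(\tau x)^\alpha\cG,
\]
where we use Lemma~\ref{shift} if $\alpha>0$. The space $(\tau x)^\alpha\cG$ is stable under $\lambda\partial_\lambda$, under left multiplication by $Q$ and $z$, and under right multiplication by $\cA$. By induction,
\[
\tfrac1{(N-1)!}Bx^\mu\partial_\lambda^{N-1}Q\in B(x^\mu Q)^N+\cN .
\]
Put $\alpha_j=\max(0,\alpha-(j-1)\mu)$, so that $\alpha_1=\alpha$ and $\alpha_N=0$. Then
\[
B(x^\mu Q)^N=Bx^{\mu+\alpha_1}Q^{(\alpha_1)}x^{\mu-\alpha_1+\alpha_2}Q^{(\alpha_2)}\cdots x^{\mu-\alpha_{N-1}+\alpha_N}Q^{(\alpha_N)}
\]
is a word of length $N$ and order $m'-Nm<-n$.

{\sc Step 2:} \emph{Increasing the length.}
Let $D$ be $\lambda\partial_\lambda$, or the commutator with an element of $\cA$. Then $DQ_j\equiv-Q_jD(P_j-z)Q_j$ modulo $\cG$. Also $zQ_j\equiv P_jQ_j-1$. In particular,
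\begin{equation}\label{lambdaQ}
\lambda\partial_\lambda Q_j\equiv Q_jP_jQ_j-Q_j,
\end{equation}
and therefore
\begin{equation}\label{length}
(\lambda\partial_\lambda+l)\cW_l^\nu\subset\cW_{l+1}^\nu+\cN .
\end{equation}

{\sc Step 3:} \emph{Lowering the order.}
This step follows the idea of \cite{Hig}. The bundle ${}^bT^*M$ is spanned by $dx/x$ and differentials of smooth functions. So we can choose $f_1=x^{i}$ and $f_2,\dots,f_r\in C^\infty(M)$, and first order $b$-differential operators $V_k$ with scalar principal symbols $v_k$, such that
\[
\sum_kv_k(\xi)\,df_k=\xi\quad\text{for all }\xi\in{}^bT^*M .
\]
Here $V_1$ carries an additional factor $x^{-i}$. Define $\Theta S=i\sum_k[S,f_k]V_k$. We have $i\sum_k[V_k,f_k]=n$. By Euler's identity, $\Theta C-\nu C\in x^{\kappa'}\Psi^{\nu-1}$ for $C\in x^{\kappa'}\Psi^\nu$.

Write $[V_k,z]=b_kz$, where $b_k$ is a function. Then
\[
[Q_j,f_k]\equiv-Q_j[P_j,f_k]Q_j,\qquad
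[Q_j,V_k]\equiv Q_j([V_k,P_j]-b_kP_j)Q_j+Q_jb_k ,
\]
modulo $\cG$, up to the factors $\tau^{\mp i}$ when $k=1$. These two factors cancel in $\Theta$. Thus a commutator with $f_k$ lowers the order of a product by one, a commutator with $V_k$ does not raise it, and neither decreases the length.

Let $W$ be a word of order $\nu$ and length $l$. Expand $[W,f_k]$ by the Leibniz rule, and move $V_k$ next to the commutator. This produces errors in $\cW_l^{\nu-1}+\cN$. Modulo this space, $\Theta$ therefore acts on $W$ as the derivation with $C_j\mapsto\nu_jC_j$ and $Q_j\mapsto-mQ_jP_jQ_j$. Together with \eqref{lambdaQ}, this gives
\[
(m\lambda\partial_\lambda+\Theta-\nu)W\in\cW_l^{\nu-1}+\cN .
\]

If $\nu<-n$, then $\Theta W+nW=i\sum_k[WV_k,f_k]$ has trace zero. This is clear if $C_0$ is smoothing. The general case follows by approximating $C_0$ with smoothing operators in the symbol topology of order slightly larger than $\nu_0$, since $\Theta W$ and $W$ then converge in trace norm. Hence
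\begin{equation}\label{order}
(m\lambda\partial_\lambda-n-\nu)\Tr\cW_l^\nu\subset\Tr\cW_l^{\nu-1}+\tau^{-\kappa}\cO\qquad(\nu<-n).
\end{equation}

{\sc Step 4:} \emph{Conclusion.}
Let $\nu=m'-Nm$. Given $k$, choose $l>N$ with $l\mu>\kappa+k$, and then $J$ with $\nu-J+lm<-n-1$. By \eqref{length} and \eqref{order},
\[
f:=\prod_{j<J}(m\lambda\partial_\lambda-n-\nu+j)\prod_{N\le j<l}(\lambda\partial_\lambda+j)\,I
\ \in\ \Tr\cW_l^{\nu-J}+\tau^{-\kappa}\cO .
\]
In a word $W\in\cW_l^{\nu-J}$, regard $l$ of the factors $Q_j$ as elements of $\cA^{0,-\mu}$ and the others as elements of $\cA^{-m,0}$. This shows that
\[
\tau^\kappa W\in(\tau x)^\eps\cA^{\nu-J+lm,\ \kappa-\eps-l\mu}.
\]
By Lemma~\ref{tracelemma}, $\delta_k(\tau^\kappa f)=O(h^k)$. Equivalently,
\[
\prod_{j<k}(\mu\lambda\partial_\lambda+\kappa+j)f=O(h^{\kappa+k}).
\]
This is a differential equation for $I$ with constant coefficients in the variable $\log\lambda$. Its characteristic roots are numbers $\rho-N$, with multiplicity at most $\iota(\rho)$. Integrating one factor at a time, we find that $I$ is a finite sum of the form \eqref{standard} up to $O(h^{\kappa+k-1})$. Since $k$ is arbitrary, the proof is complete.
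\end{proof}

\begin{theorem}\label{formula}
Assume \eqref{symbol}, and let $(B,N)$ be admissible. There are a function $I$ with a standard expansion and a function $g\in\tau^{\beta-\mu}\cR$ such that
\[
\Tr BR(\lambda)^N=I(\lambda)+\frac1{(N-1)!}\,\partial_\lambda^{N-1}\frac{g(\lambda)}{d(\lambda)}
\]
for all large $\lambda\notin\spec A_\Dom$ in each closed subsector. If $B=1$, we can take $g=-d'$.
\end{theorem}
\begin{proof}
Use $(N-1)!\,R^N=\partial_\lambda^{N-1}R$ and \eqref{resolvent}, together with Propositions~\ref{det} and \ref{Iexp}. This gives the formula with $g/d=\tr(F^{-1}Q_-Bx^\mu U)$.

Now let $B=1$, and put $U_0(e,c)=U(e,c)-e\in H^m$. Differentiating $LU=KF$ gives $x^\mu U=LU_0'-K'F-KF'$. We have $TU_0(e,c)=c$, so $Q_-LU_0'=-Q_{-+}TU_0'=Q_{-+}T'U_0$. Also $F^{-1}Q_{-+}c=-(0,c)$. Therefore
\[
\tr(F^{-1}Q_-x^\mu U)=-d'/d-\tr(Q_-K')-\tr(T'Q_+).
\]
The last two terms lie in $\lambda^{-1}\cO$, and their contribution can be absorbed into $I$.
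\end{proof}

\begin{definition}
Fix finitely many real numbers $\theta_k$, and call a polynomial in $\log\lambda$ and the powers $\lambda^{i\theta_k}$ a \emph{coefficient}. A function has a \emph{complete expansion} on an unbounded subset of $\Lambda$ if, as $\lambda\to\infty$ in that set, it is asymptotic to a series
\[
\sum_{j\ge0}\lambda^{-a_j}\frac{p_j(\lambda)}{d_0(\lambda)^{k_j}},\qquad a_j\in\R,\quad a_j\nearrow\infty,\quad k_j\in\N_0 .
\]
Here $p_j$ and $d_0$ are coefficients, and $|d_0|$ is bounded away from zero for large $\lambda$ in the set. The remainder after the terms with $j<J$ is required to be $O(|\lambda|^{-a})$ for every $a<a_J$.
\end{definition}

This is the type of expansion obtained in \cite[Theorem 1.4]{GKM3}. For a closed subsector $\Lambda'$ and $\eps>0$, put
\[
\Lambda'_\eps=\{\lambda\in\Lambda':\dist(\lambda,\spec A_\Dom)\ge\eps|\lambda|\}.
\]

\begin{theorem}\label{dichotomy}
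Assume \eqref{symbol}. Exactly one of the following alternatives holds.
\begin{enumerate}[\rm(I)]
\item For every closed subsector $\Lambda'$ and every $k$, we have $\|R(\lambda)\|\ge|\lambda|^k$ for all large $\lambda\in\Lambda'\setminus\spec A_\Dom$.
\item For every closed subsector $\Lambda'$, the number of distinct eigenvalues in $\Lambda'$ with $r\le|\lambda|\le2r$ is bounded as $r\to\infty$. On each $\Lambda'_\eps$ the resolvent is polynomially bounded, and $\Tr BR(\lambda)^N$ has a complete expansion for every admissible pair $(B,N)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The alternatives exclude each other, because in case (II) the set $\Lambda'_\eps$ is unbounded for small $\eps$. Every element of $\cR$ has an expansion in real powers of $\lambda$ times coefficients. If all terms in the expansion of $d$ vanish, then $d=O(|\lambda|^{-\infty})$, and \eqref{compare} gives (I).

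Otherwise $d\sim\sum_j\lambda^{-a_j}d_j$ with $d_0\not\equiv0$. Isolating the highest power of the logarithm, we write
\[
d_0(\lambda)=(\log\lambda)^k\big(\Phi(\log\lambda)+o(1)\big),\qquad
\Phi(\zeta)=\sum_lc_le^{i\vartheta_l\zeta},
\]
where the $\vartheta_l$ are distinct real numbers and $c_l\neq0$. Every real sequence $t_j\to\infty$ has a subsequence along which each $e^{i\vartheta_lt_j}$ converges. Along this subsequence,
\[
t_j^{-k}e^{a_0(t_j+\zeta)}\,d(e^{t_j+\zeta})\longrightarrow\Phi^*(\zeta)=\sum_lc_l^*e^{i\vartheta_l\zeta},\qquad|c_l^*|=|c_l|,
\]
locally uniformly in the strip $\phi_-<\Im\zeta<\phi_+$. Since $\Phi^*\not\equiv0$, Hurwitz's theorem gives the bound on the number of eigenvalues.

Suppose that $\Phi(\log\lambda_j)\to0$ for some $\lambda_j\to\infty$ in $\Lambda'_\eps$. Take $t_j=\log|\lambda_j|$, and assume that $\arg\lambda_j\to\phi$. Then $\Phi^*(i\phi)=0$. By Hurwitz's theorem there are eigenvalues $\lambda_j'$ with $\lambda_j'/\lambda_j\to1$, contrary to the definition of $\Lambda'_\eps$. Hence $|d_0|\ge c>0$ for large $\lambda\in\Lambda'_\eps$.

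The resolvent bound now follows from \eqref{compare}. A geometric series gives a complete expansion of $1/d$, and hence of $g/d$. This expansion also holds on $\Lambda''_{\eps/2}$ for a larger closed subsector $\Lambda''$. By Cauchy's estimates it can be differentiated termwise on $\Lambda'_\eps$, and Theorem~\ref{formula} finishes the proof.
\end{proof}

\begin{corollary}\label{minimal}
Let $\Dom=\Dom_{\min}$ and assume \eqref{symbol}. Suppose that the resolvent is polynomially bounded along one sequence tending to infinity in a closed subsector. Then every closed subsector contains only finitely many eigenvalues. For admissible $(B,N)$, the trace $\Tr BR(\lambda)^N$ has a standard expansion, up to finitely many additional terms $c_k\lambda^{(\beta+k)/\mu-N}$, $k\in\N$. These terms are absent if $B=1$.
\end{corollary}
\begin{proof}
Here $\cR=\cO$, and alternative (I) is excluded. So $d=\tau^{-k_0}(c+O(h))$ with $c\ne0$ and $k_0\in\N_0$. It follows that $g/d\in\tau^{\beta-\mu+k_0}\cO$ and $d'/d\in\lambda^{-1}\cO$.
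\end{proof}

\section{Polynomial growth of the resolvent}\label{s:growth}

We now drop the assumptions \eqref{normal} and \eqref{symbol}. It is classical that minimal growth forces the symbol condition. On an open sector, polynomial growth already does.

\begin{proposition}\label{necessary}
Suppose that $R(\lambda)$ exists and is polynomially bounded for large $\lambda$ in each closed subsector of $\Lambda$. Then $\sym(x^\mu A)$ has no eigenvalue in $\Lambda$.
\end{proposition}
\begin{proof}
Suppose not. Since $\Lambda$ is open, the usual principal symbol of $A$ has an eigenvalue $\zeta_0\in\Lambda$ at some point $(y_0,\xi_0)$ over the interior of $M$. Let $a_0$ be the symbol at that point, $v$ an eigenvector for $\zeta_0$, and $\chi$ the characteristic polynomial of $a_0$. Put $A_\varrho=\varrho^mA$, with $\varrho\to0^+$.

Work in local coordinates, with a fixed cut-off function $\psi$ equal to $1$ near $y_0$. A \emph{wave packet} is a family
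\[
\varrho^{-n/4}\psi(y)\,e^{iy\cdot\xi_0/\varrho}\,\varphi_\varrho\big((y-y_0)/\sqrt\varrho\big)+r_\varrho,
\]
where the profile $\varphi_\varrho$ is bounded in the Schwartz space and $r_\varrho=O(\varrho^\infty)$ in $\dot C^\infty$. Wave packets lie in $\Dom_{\min}$ and are bounded in $L^2$. By pseudolocality and Taylor expansion of the symbol, $A_\varrho$ maps a wave packet to one with profile $a_0\varphi_\varrho+O(\varrho^{1/2})$, the error being measured in the Schwartz space.

Let $u$ have profile $\varphi v$, where $\varphi\ne0$ is a fixed scalar function. Then $f(A_\varrho)u=f(\zeta_0)u+O(\varrho^{1/2})$ for every polynomial $f$. Since $\chi(a_0)=0$, we also have $\chi(A_\varrho)^ku=O(\varrho^{k/2})$ for every $k$.

Take a closed disc in $\Lambda$, centered at $\zeta_0$, that contains no other eigenvalue of $a_0$. For small $\varrho$, the operator $(A_\varrho-\zeta)^{-1}$ is holomorphic on this disc and is $O(\varrho^{-l})$ for some $l$. Let $k>2l+1$ and $f_\zeta(w)=(\chi(\zeta)^k-\chi(w)^k)/(w-\zeta)$. On the boundary circle,
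\[
(A_\varrho-\zeta)^{-1}u
=\frac{f_\zeta(A_\varrho)u+(A_\varrho-\zeta)^{-1}\chi(A_\varrho)^ku}{\chi(\zeta)^k}
=\frac{u}{\zeta_0-\zeta}+O(\varrho^{1/2}).
\]
Integrating over the circle gives $\|u\|=O(\varrho^{1/2})$. But $\|u\|$ has a positive limit.
\end{proof}

\begin{lemma}\label{weak}
Let $\lambda_j\to\infty$ in the resolvent set. If $\langle R(\lambda_j)\varphi,\psi\rangle$ is polynomially bounded in $|\lambda_j|$ for all $\varphi,\psi\in\dot C^\infty$, then so is $\|R(\lambda_j)\|$.
\end{lemma}
\begin{proof}
Put $Z_t=x^tH^t$. Baire's theorem in $\dot C^\infty\times\dot C^\infty$ and polarization show that $R(\lambda_j):Z_l\to Z_{-l}$ is polynomially bounded for some $l$. By Lemma~\ref{domains}, for some $\eps>0$ and all $u\in\Dom_{\max}$,
\[
\|u\|_{Z_\eps}\le C\big(\|(A-\lambda_j)u\|+|\lambda_j|\|u\|\big).
\]
Combine this with the interpolation inequality $\|u\|\le\eta\|u\|_{Z_\eps}+C\eta^{-l/\eps}\|u\|_{Z_{-l}}$, taking for $\eta$ a small multiple of $|\lambda_j|^{-1}$. We obtain
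\[
\|u\|\le C\|(A-\lambda_j)u\|+C|\lambda_j|^{l/\eps}\|u\|_{Z_{-l}} .
\]
Thus $R(\lambda_j):Z_l\to L^2$ is polynomially bounded, and by duality so is $R(\lambda_j)^*:L^2\to Z_{-l}$. The same inequality for $A^\star$ now bounds $R(\lambda_j)^*$ on $L^2$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $A\in x^{-\mu}\Psi_b^m(M)$ be elliptic, with $\mu,m>0$, and let $A_\Dom$ be any closed extension with $\Dom_{\min}\subset\Dom\subset\Dom_{\max}$. Let $\Lambda$ be an open sector whose closed subsectors contain only finitely many points of $\spec A_\Dom$. The following statements are equivalent.
\begin{enumerate}[\rm(a)]
\item The resolvent is polynomially bounded at infinity in every closed subsector.
\item The symbol $\sym(x^\mu A)$ has no eigenvalue in $\Lambda$, and the resolvent is polynomially bounded along one sequence tending to infinity in a closed subsector.
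\item For every admissible pair $(B,N)$, the trace $\Tr B(A_\Dom-\lambda)^{-N}$ has a complete expansion in every closed subsector.
\item For some $N$ and every $B\in\Psi^{-\infty}_b(M)$ of rank one, this trace is polynomially bounded at infinity in every closed subsector.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{necessary} shows that (a) implies (b). If (b) holds, we are in case (II) of Theorem~\ref{dichotomy}. For small $\eps$ the set $\Lambda'_\eps$ contains all large $\lambda\in\Lambda'$, so (c) follows. Clearly (c) implies (d).

Assume (d), and take $B=\langle\,\cdot\,,\psi\rangle\varphi$ with $\varphi,\psi\in\dot C^\infty$. Then $\langle R(\lambda)^N\varphi,\psi\rangle$ is polynomially bounded. Integrating $N-1$ times in $\lambda$, we see that $\langle R(\lambda)\varphi,\psi\rangle$ is polynomially bounded too. If (a) failed, there would be a sequence $\lambda_j\to\infty$ in a closed subsector with $\|R(\lambda_j)\|\ge|\lambda_j|^j$. This contradicts Lemma~\ref{weak}.
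\end{proof}

\subsection*{Examples}
The first example shows that the theorem goes beyond \cite{GL} and \cite{GKM3} already for differential operators on their minimal domain.

\begin{example}\label{ex}
Let $M=[0,1]$, with coordinate $t$ and $x=t(1-t)$, and put $w=x^{-1}\partial_tx$. In $L^2(dt)=x^{-1/2}L_b^2$ consider
\[
A=\begin{pmatrix}A_1&0\\c&A_2\end{pmatrix},\qquad A_1=\partial_t-w,\quad A_2=-\partial_t-w,
\]
where $c\in C^\infty([0,1])$ is positive on $(0,1)$. Here $\mu=m=1$, the indicial roots are $\pm1$, and $\Dom_{\min}=\Dom_{\max}=H_0^1\oplus H_0^1$. The symbol condition holds on $\Lambda=\{\Re\lambda<0\}$. The model operator at $t=0$ is not injective for any $\lambda\in\Lambda$, since $te^{\lambda t}$ lies in its kernel.

For real $\lambda$ and $u\in H_0^1$, integration by parts gives
\[
\|(A_2-\lambda)u\|^2\ge-\int(\partial_tw)|u|^2\,dt\ge8\|u\|^2 .
\]
So $A_1-\lambda=(A_2-\lambda)^*$ has a right inverse $S$ with $\|S\|\le1$. Its kernel is spanned by $\varphi=xe^{\lambda t}$, and the range of $A_2-\lambda$ is $\varphi^\perp$. The equation $(A-\lambda)u=f$ is therefore uniquely solvable, with
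\[
u_1=Sf_1+\frac{\langle f_2-cSf_1,\varphi\rangle}{\int c\varphi^2\,dt}\,\varphi,\qquad\|u_2\|\le\|f_2-cu_1\| .
\]
Testing with $f=(0,\varphi)$ for the lower bound, we find that $\|R(\lambda)\|$ is comparable to $\int\varphi^2\,dt\big/\int c\varphi^2\,dt$ as $\lambda\to-\infty$.

For $c=t^k$, $k\in\N_0$, this ratio is comparable to $|\lambda|^k$. Thus $\Lambda$ is not a sector of minimal growth, but Corollary~\ref{minimal} applies. For $c=e^{-1/t}$ the operator has the same principal symbol and model operator at $t=0$ as for $c=t$, but it falls under alternative (I) of Theorem~\ref{dichotomy}.
\end{example}

\begin{example}
The operator $\partial_t$ in $L^2(0,1)$, with the condition $u(0)=0$, has empty spectrum and satisfies the symbol condition on $\{\Re\lambda>0\}$. Its resolvent grows exponentially along every ray in this sector. Hence the symbol condition and the absence of spectrum do not imply (c), and the growth condition in (b) cannot be omitted.
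\end{example}

\begin{thebibliography}{99}

\bibitem{Be} H.~E. Benzinger, \emph{Green's function for ordinary differential operators}, J. Differential Equations \textbf{7} (1970), 478--496.

\bibitem{BS} J.~Br\"uning and R.~Seeley, \emph{The resolvent expansion for second order regular singular operators}, J. Funct. Anal. \textbf{73} (1987), 369--429.

\bibitem{Ch} J.~Cheeger, \emph{On the spectral geometry of spaces with cone-like singularities}, Proc. Nat. Acad. Sci. U.S.A. \textbf{76} (1979), 2103--2106.

\bibitem{Gi} J.~B. Gil, \emph{Full asymptotic expansion of the heat trace for non-self-adjoint elliptic cone operators}, Math. Nachr. \textbf{250} (2003), 25--57.

\bibitem{GKM1} J.~B. Gil, T.~Krainer, and G.~A. Mendoza, \emph{Resolvents of elliptic cone operators}, J. Funct. Anal. \textbf{241} (2006), 1--55.

\bibitem{GKM2} J.~B. Gil, T.~Krainer, and G.~A. Mendoza, \emph{Trace expansions for elliptic cone operators with stationary domains}, Trans. Amer. Math. Soc. \textbf{362} (2010), 6495--6522.

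\bibitem{GKM3} J.~B. Gil, T.~Krainer, and G.~A. Mendoza, \emph{Dynamics on Grassmannians and resolvents of cone operators}, Anal. PDE \textbf{4} (2011), 115--148; arXiv:0907.0023.

\bibitem{GL} J.~B. Gil and P.~A. Loya, \emph{Resolvents of cone pseudodifferential operators, asymptotic expansions and applications}, Math. Z. \textbf{259} (2008), 65--95; arXiv:math/0604338.

\bibitem{GM} J.~B. Gil and G.~A. Mendoza, \emph{Adjoints of elliptic cone operators}, Amer. J. Math. \textbf{125} (2003), 357--408.

\bibitem{GS} G.~Grubb and R.~Seeley, \emph{Weakly parametric pseudodifferential operators and Atiyah--Patodi--Singer boundary problems}, Invent. Math. \textbf{121} (1995), 481--529.

\bibitem{Hig} N.~Higson, \emph{Meromorphic continuation of zeta functions associated to elliptic operators}, Contemp. Math. \textbf{365}, Amer. Math. Soc., 2004, 129--142.

\bibitem{Hi} P.~Hintz, \emph{Resolvents and complex powers of semiclassical cone operators}, arXiv:2010.01593.

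\bibitem{Le} M.~Lesch, \emph{Operators of Fuchs type, conical singularities, and asymptotic methods}, Teubner-Texte Math. \textbf{136}, Teubner, 1997.

\bibitem{Lo} P.~Loya, \emph{On the resolvent of differential operators on conic manifolds}, Comm. Anal. Geom. \textbf{10} (2002), 877--934.

\bibitem{Me} R.~B. Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, 1993.

\bibitem{SS} E.~Schrohe and J.~Seiler, \emph{The resolvent of closed extensions of cone differential operators}, Canad. J. Math. \textbf{57} (2005), 771--811.

\bibitem{Sch} B.-W. Schulze, \emph{Pseudo-differential operators on manifolds with singularities}, North-Holland, 1991.

\bibitem{SZ} J.~Sj\"ostrand and M.~Zworski, \emph{Elementary linear algebra for advanced spectral problems}, Ann. Inst. Fourier \textbf{57} (2007), 2095--2141.

\end{thebibliography}

\end{document}
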